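\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dir}{\mathfrak{D}}
\newcommand{\va}{{\vec\alpha}}
\newcommand{\pa}{\partial^{\mathbf 1}}
\newcommand{\bM}{\mathbf M}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Dirichlet-type membership of inner functions]{First derivatives decide which inner functions belong to the Dirichlet-type spaces of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize the inner functions, rational or not, that belong to the Dirichlet-type spaces $\Dir_\va(\D^n)$, in every dimension and for all positive exponents. The mixed derivative in the norm can be replaced by the product of the first derivatives. For $\alpha>1/2$ we deduce that an inner function belongs to $\Dir_\alpha(\D^n)$ if and only if $\prod_j(1+|\partial_j\varphi|)\in L^\alpha(\T^n)$, which extends a theorem of Ahern to the polydisc. We also prove a sharp Newman--Shapiro theorem for zero-free inner functions.
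\end{abstract}
\maketitle

\section{Introduction}
\subsection{Inner functions on the polydisc.}
Let $\D^n$ be the unit polydisc, and let $m$ denote normalized Lebesgue measure on a torus of any dimension. A bounded holomorphic function $\varphi$ on $\D^n$ is \textit{inner} if its radial limits have modulus one almost everywhere on $\T^n$. Besides the rational inner functions (RIFs), this class contains infinite products of RIFs and zero-free functions such as
\begin{equation}\label{atomic}
\exp\Big(-\frac{1+z_1z_2}{1-z_1z_2}\Big).
\end{equation}
Almost every one-variable slice of $\varphi$ through a point of $\T^n$ is inner. We can therefore define the \textit{angular derivatives}
$$|\partial_j\varphi|(\zeta)=\liminf_{r\to1^-}\frac{1-|\varphi(\zeta_1,\dots,r\zeta_j,\dots,\zeta_n)|}{1-r}\in[0,\infty]\qquad\text{for a.e. }\zeta\in\T^n.$$

\subsection{Dirichlet-type spaces and the membership problem.}
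For $\va\in\mathbb R^n$, Kaptano\u{g}lu's space $\Dir_\va(\D^n)$ \cite{Kap} consists of the holomorphic functions with
$$\|f\|_\va^2=\sum_{k\in\mathbb N_0^n}(k_1+1)^{\alpha_1}\cdots(k_n+1)^{\alpha_n}|\hat f(k)|^2<\infty.$$
A scalar subscript means that all the exponents are equal. For $S\subset[n]=\{1,\dots,n\}$ put $\partial^S=\prod_{j\in S}\partial/\partial z_j$, and write $\pa=\partial^{[n]}$. If $\va\in(0,2)^n$, then
\begin{equation}\label{norm}
\|f\|_\va^2\asymp\int_{\D^n}|\pa(z_1\cdots z_nf)|^2\,dA_\va,\qquad dA_\va=\prod_j(1-|z_j|^2)^{1-\alpha_j}dA(z_j).
\end{equation}

Beslikas, Krajina and Torkinejad Ziarati \cite{BKT} recently determined which RIFs belong to $\Dir_\alpha(\D^2)$. In the paper that started this line of work, Bickel, Pascoe and Sola \cite[Section 13]{BPS} also raised the membership problem for singular inner functions, and asked for versions of their results on $\D^n$. The general question is the following.
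\begin{itemize}
\item \textbf{Problem 1.} \textit{Which inner functions belong to $\Dir_\va(\D^n)$?}
\end{itemize}
We answer it as follows.

\begin{theorem}\label{A}
Let $\va\in(0,2)^n$, let $\varphi$ be inner on $\D^n$, and put $\Phi=z_1\cdots z_n\varphi$. Then
$$\|\varphi\|_\va^2\asymp\int_{\D^n}\Big|\frac{\partial\Phi}{\partial z_1}\cdots\frac{\partial\Phi}{\partial z_n}\Big|^2dA_\va .$$
The constants depend only on $n$ and $\va$, and each side is finite if and only if the other is.
\end{theorem}

Larger exponents reduce to this range, because the function $\varphi(u_1v_1,\dots,u_nv_n)$ of $2n$ variables has norm $\|\varphi\|_\va$ in $\Dir_{(\va/2,\va/2)}$. Above the exponent $1/2$, the criterion can be moved to the torus.

\begin{theorem}\label{B}
Let $\alpha>1/2$. For every inner function $\varphi$ on $\D^n$,
$$\|\varphi\|_\alpha^2\asymp\int_{\T^n}\prod_{j=1}^n\big(1+|\partial_j\varphi|\big)^{\alpha}\,dm,$$
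with constants depending only on $n$ and $\alpha$. Moreover, $\|\varphi\|_\va^2\lesssim\int\prod_j(1+|\partial_j\varphi|)^{\alpha_j}dm$ for all $\va\in(0,\infty)^n$.
\end{theorem}

For zero-free inner functions there is an additional obstruction.

\begin{theorem}\label{C}
Let $\va\in(0,\infty)^n$, and let $\varphi=e^{-h}$ be a zero-free inner function in $\Dir_\va(\D^n)$. Then $\partial^Sh\equiv0$ for every $S\subset[n]$ with $\sum_{j\in S}\alpha_j\ge1/2$.
\end{theorem}

Thus a zero-free inner function in $\Dir_{1/4}(\D^2)$ is a product of functions of one variable. The bound is sharp for every $S$: if $z_1z_2$ is replaced by $\prod_{j\in S}z_j$ in \eqref{atomic}, the resulting function lies in $\Dir_\va$ whenever $\sum_{j\in S}\alpha_j<1/2$.

The next consequence of our estimates follows from the chain rule when $n=1$. For $n\geq2$ the chain rule produces products of lower order derivatives, which have to be controlled.

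\begin{corollary}\label{Cor}
Let $\va\in(0,\infty)^n$. If an inner function $\varphi$ belongs to $\Dir_\va(\D^n)$, then so does $b\circ\varphi$ for every finite Blaschke product $b$. In particular, all powers and Frostman shifts of $\varphi$ belong to $\Dir_\va(\D^n)$.
\end{corollary}

The proofs of Theorems \ref{A} and \ref{B} rest on a rigidity theorem: an inner function with $\pa\varphi\equiv0$ omits a variable (Section \ref{rigid}). In Section \ref{compact} a compactness argument makes this quantitative. It shows that the norm is carried by the points where the invariant mixed derivative has size comparable to one.

\section{Background}
\subsection{Slices, boxes and divisors}
A bounded holomorphic function can be restricted to almost every boundary point in any group of its variables. These \textit{slices} are locally uniform limits of interior slices. They are nonzero if the function is nonzero, and inner if it is inner. Boundary limits may be taken in any order almost everywhere, also for $H^p$ functions; see \cite{Rudin}. If $f$ is inner, then $\int f^k\,dm=f(0)^k$, so the boundary values of $f$ are distributed according to harmonic measure at $f(0)$.

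For $b\in H^\infty(\D^d)$ and $k\in\{0,1\}^d$, the Poisson--Jensen inequality on $\frac12\D^d$ and Cauchy's estimate give
\begin{equation}\label{jensen}
\log|\hat b(k)|\le d\log2+3^d\int\log^+|b|\,dm-3^{-d}\int\log^-|b|\,dm .
\end{equation}

Given points $z,z'$ and a set $T$ of indices, let $z^T$ have coordinates $z_j'$ for $j\in T$ and $z_j$ for $j\notin T$. These points are the vertices of a \textit{box}. Put
$$\Delta G(z,z')=\sum_{T\subset[n]}(-1)^{|T|}G(z^T),\qquad DG(z)=\Delta G(z,0)=\sum_{k_1,\dots,k_n\ge1}\hat G(k)z^k .$$
Then $\Delta G=\Delta DG$. For $E\subset\T^d$, applying the Cauchy--Schwarz inequality $d$ times gives
\begin{equation}\label{box}
m\{(\zeta,\zeta'):\zeta^T\in E\text{ for all }T\}\ge m(E)^{2^d}.
\end{equation}

For $0\ne f\in H^\infty(\D)$, let $\dv f$ be the sum of the singular measure of $f$ and the measure $\sum_{f(a)=0}(1-|a|)\delta_a$, with zeros repeated according to multiplicity. We extend $\dv$ additively to quotients. Divisibility of inner factors corresponds to the order on measures. Two functions are \textit{coprime} if their divisors are mutually singular, and ``gcd'' means greatest common inner divisor. By Beurling's theorem, the modulus of a gcd at a point can be expressed through the distance from a Szeg\H{o} kernel to an invariant subspace. Hence it depends measurably on any parameters.

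\subsection{Invariant derivatives}
Let $\tau_z$ be the automorphism $w\mapsto\big((z_j+w_j)/(1+\bar z_jw_j)\big)_j$, and let
$$d\lambda=\prod_j(1-|z_j|^2)^{-2}dA(z_j),\qquad d\mu_\va=\prod_j(1-|z_j|^2)^{1-\alpha_j}d\lambda .$$
With $B(z)=\tau_z(\frac34\D^n)$, Fubini's theorem gives, for $f\ge0$,
\begin{equation}\label{avg}
\int\Big(\int_{B(z)}f\,d\lambda\Big)d\mu_\va(z)\asymp\int f\,d\mu_\va .
\end{equation}
For holomorphic $G$ with $|G|\le1$, and $N=2^{n+1}$, define
$$M_G=|\pa G|\prod_j(1-|z_j|^2),\qquad P_G=\prod_j(1-|z_j|^2)|\partial_jG|,\qquad \bM_G=\sum_{\ell=1}^NM_{G^\ell}.$$
All three quantities commute with composition by $\tau_z$. Also $M_G\le1$, and $M_G$ is uniformly Lipschitz in the hyperbolic metric. By \eqref{norm}, Theorem \ref{A} asserts that $\int M_\Phi^2\,d\mu_\va\asymp\int P_\Phi^2\,d\mu_\va$. Applying $\pa$ to $(G-c)^n$ at a point where $G=c$ gives
\begin{equation}\label{identity}
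n!\,\partial_1G\cdots\partial_nG=\sum_{\ell=1}^n\binom n\ell(-G)^{n-\ell}\,\pa(G^\ell).
\end{equation}

\begin{lemma}\label{easy}
If $|G|\le1$, then $P_G\lesssim\bM_G$ and $\int M_G^{2e_n}d\mu_\va\lesssim\int P_G^2\,d\mu_\va$, where $e_n=n3^n$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{identity}. Applying \eqref{jensen} to $\frac34(\partial_jG)(w/2)$, which is bounded by $1$, gives
$$M_G(0)^{3^n}\lesssim\exp\int\log|\partial_jG(\zeta/2)|\,dm .$$
Multiplying over $j$ and using the sub-mean value property, we get $M_G(0)^{2e_n}\lesssim\int_{B(0)}P_G^2\,d\lambda$. Now apply this to $G\circ\tau_z$ and use \eqref{avg}.
\end{proof}

For $0<a\le1$, let $\W_a$ be the set of bounded holomorphic $F$ with $\sum_k(1+|k|)^a|\hat F(k)|^2<\infty$. Equivalently, the boundary function lies in the Sobolev space $W^{a/2,2}(\T^n)$. The description of that space by difference quotients shows that $\W_a$ is closed under powers and under composition with $\tau_z$. Clearly $H^\infty\cap\Dir_a\subset\W_a\subset\Dir_{a/n}$.

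\subsection{Previous results}
In one variable, Ahern \cite{Ahern} proved that an inner function $f$ lies in $\Dir_\alpha(\D)$, $1/2<\alpha<1$, if and only if $f'\in H^\alpha$. Newman and Shapiro \cite{NS} showed that $\Dir_{1/2}(\D)$ contains no nonconstant singular inner function. These are the one-variable models for Theorems \ref{B} and \ref{C}. The principle that inner functions improve their own norms is developed in \cite{Dy,GN}.

In several variables the known criteria concern RIFs. Building on \cite{BPS,BS}, it is shown in \cite{BKT} that a singular RIF of contact order $K$ lies in $\Dir_\alpha(\D^2)$ exactly when $\alpha<\frac12+\frac1{2K}$. That proof uses holomorphic continuation across the faces of the bidisc, which general inner functions do not admit. On $\D^n$, derivative integrability of RIFs is studied in \cite{BPS2}. Bergqvist \cite{Berg} deduced sufficient conditions for membership from it, and his examples use the doubling of variables mentioned above. Bera and Ghara \cite[Proposition 5.5]{BG} showed that inner functions in $\Dir_{(1,0)}\cap\Dir_{(0,1)}$ are rational. We know of no earlier characterization for non-rational inner functions when $n\ge2$.

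\section{A rigidity theorem}\label{rigid}

\begin{theorem}\label{Q}
If $F$ is inner on $\D^n$ and $\pa F\equiv0$, then $F$ is independent of at least one of the variables.
\end{theorem}

We will show that $\Delta(1/F)=0$ as well. If $F$ depended on all variables, we could then find a box on which the pole of $1/F$ at one vertex cannot be cancelled by the other vertices. The first lemma is a variant of Rudin's generalization of Frostman's theorem \cite{RudinF}.

\begin{lemma}\label{generic}
Let $0\ne G\in H^\infty(\D\times\D^d)$, and let $g$ be the gcd of the functions $G(\cdot,w)$, $w\in\D^d$. Let $x:\D\to\D$ be holomorphic and nonconstant, and let $\vartheta$ be inner. Then $(G/g)(x(\cdot),\omega)$ is coprime to $\vartheta$ for a.e.\ $\omega\in\T^d$.
\end{lemma}
\begin{proof}
We may assume that $g=1$ and $|G|\le1$. Suppose that an inner function $I$ divides every $G(x(\cdot),w)$. By Littlewood's subordination theorem, $\{f\in H^2:f\circ x\in IH^2\}$ is a closed invariant subspace. It contains every $G(\cdot,w)$, so it equals $H^2$ by Beurling's theorem, and $I$ is constant. We may therefore also assume that $x$ is the identity.

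If $\vartheta(a)=0$, then $G(a,\cdot)\not\equiv0$, so $G(a,\omega)\ne0$ a.e. Hence $\vartheta_\omega=\gcd(\vartheta,G(\cdot,\omega))$ is zero-free for a.e.\ $\omega$. The harmonic function $-\int\log|\vartheta_\omega|\,dm(\omega)$ is nonnegative and is dominated by the Poisson integral of the singular measure of $\vartheta$. So it equals $-\log|J|$ for a singular inner function $J$. For $w\in\frac12\D^d$,
$$\log|G(\xi,w)|\le3^{-d}\int\log|G(\xi,\omega)|\,dm(\omega)\le3^{-d}\log|J(\xi)| .$$
Thus $G(\cdot,w)\in J^{3^{-d}}H^2$ for these $w$, and hence for all $w$ by the identity theorem. So $J$ is constant, and $\vartheta_\omega$ is constant for a.e.\ $\omega$.
\end{proof}

\begin{lemma}\label{primes}
Let $F$ be inner, and let $S$ be maximal among the nonempty sets for which the meromorphic function $\partial^S\log F$ is not identically zero. Fix $j\in S$ and put $S'=S\setminus\{j\}$. There are inner functions $b_\zeta$ of the variable $z_j$, with moduli depending measurably on $\zeta\in\T^{S'}$, such that:
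\begin{itemize}
\item[(i)] For a.e.\ $\zeta$, the function $b_\zeta$ is nonconstant and divides $F(\cdot,\zeta,w)$ for all $w\in\D^{S^c}$.
\item[(ii)] Let $k\in S'$, and fix the coordinates of $\zeta$ other than $\zeta_k$ outside a null set. Then, for all $x$ and $\vartheta$ as in Lemma \ref{generic}, $b_\zeta\circ x$ is coprime to $\vartheta$ for a.e.\ $\zeta_k$.
\end{itemize}
\end{lemma}
\begin{proof}
For $A\subset S'$, let $g_A$ be the gcd of the functions $F(\cdot,\zeta_{S'\setminus A},w)$, $w\in\D^{A\cup S^c}$. The measure $\nu_A=\dv g_A$ does not depend on $\zeta_A$, and for a.e.\ $\zeta$ it decreases as $A$ grows.

Let $k\in S'\setminus A$. The quotient $g_A/g_{A\cup\{k\}}$ divides $(F/g_{A\cup\{k\}})(\cdot,\zeta_{S'\setminus A},\omega)$ for a.e.\ $\omega\in\T^{A\cup S^c}$. By Lemma \ref{generic} and Fubini's theorem, this quotient has the property stated in (ii). Taking $x$ to be the identity and $\vartheta=g_{\{k\}}$, we find that for a.e.\ $\zeta$
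\begin{equation}\label{perp}
\nu_A-\nu_{A\cup\{k\}}\perp\nu_{\{k\}} .
\end{equation}
Let $f_A=d\nu_A/d\nu_\emptyset$, and at each point of $\overline\D$ let $A_0=\{k:f_{\{k\}}>0\}$. By \eqref{perp} and monotonicity, $\nu_\emptyset$-a.e.\ we have $f_A=1$ if $A\subset A_0$ and $f_A=0$ otherwise. Therefore
$$\nu=\sum_{A\subset S'}(-1)^{|A|}\nu_A$$
is the restriction of $\nu_\emptyset$ to the set where $A_0=\emptyset$. Let $b_\zeta$ be an inner function with divisor $\nu=\nu(\zeta)$. It divides $g_\emptyset$ and each $g_\emptyset/g_{\{k\}}$. This proves everything except that $b_\zeta$ is nonconstant.

For that, consider the meromorphic function $\sum_{T\subset S'}(-1)^{|T|}(\partial_jF/F)(z^T)$. Near the diagonal $z=z'$, and away from the zeros of $F$, it is an iterated integral of $\partial^S\log F$. So it is not identically zero, and by the maximality of $S$ it does not depend on $z_{S^c}$. It follows that, for a.e.\ $\zeta,\zeta'\in\T^{S'}$, the function
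$$\prod_{T\subset S'}F(\cdot,\zeta^T,\omega)^{(-1)^{|T|}}$$
is a nonconstant quotient of inner functions whose divisor $\sigma\neq0$ is the same for a.e.\ $\omega\in\T^{S^c}$. By Lemma \ref{generic}, $\dv F(\cdot,\zeta^T,\omega)-\nu_\emptyset(\zeta^T)\perp\sigma$ for a.e.\ $\omega$. Hence
$$0\ne\sum_{T\subset S'}(-1)^{|T|}\nu_\emptyset(\zeta^T)=\sum_{T\subset S'}(-1)^{|T|}\nu(\zeta^T),$$
where the equality holds because the alternating sum annihilates each $\nu_A$ with $A\ne\emptyset$. So almost every box has a vertex at which $\nu\ne0$. By \eqref{box}, $\nu(\zeta)\ne0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Q}]
We have $\Delta F=0$. Conjugating this on $\T^{2n}$, where $\bar F=1/F$, and clearing denominators, we get
\begin{equation}\label{recip}
\sum_T(-1)^{|T|}\prod_{U\ne T}F(z^U)=0 .
\end{equation}
The left side is bounded and holomorphic, so \eqref{recip} holds on $\D^{2n}$ and on almost all slices.

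Suppose that $F$ depends on every variable. Then the maximal sets of Lemma \ref{primes} cover $[n]$. Take a minimal subcover $S_1,\dots,S_r$, and choose $j_i\in S_i$ lying in no other set of the subcover. Write $x_i=z_{j_i}$, and fix the remaining variables at a point $\zeta$ of the torus. We take $\zeta$ outside the finitely many null sets that arise below, none of which depends on later choices. Lemma \ref{primes} gives nonconstant inner functions $b_i$ such that, for each $i$,
$$F(x,\zeta)=b_i(x_i)\,C_i(x),\qquad |C_i|\le1,\quad x\in\D^r .$$

\emph{Step 1: an analytic disc on which all the $b_i$ agree.} Choose $\rho\in(0,1)$ that is not the modulus of a critical value of any $b_i$. The product of the nonempty curves $\{|b_i|=\rho\}$ is a set of uniqueness, so it contains a point $x^0$ with $F(x^0,\zeta)\ne0$. After multiplying the $b_i$ by unimodular constants, $x^0$ is a smooth point of the curve $b_1(x_1)=\dots=b_r(x_r)$ in $\D^r$. Take the irreducible component through $x^0$, and let $x:\D\to\D^r$ be the universal covering of its normalization. Every $x_i$ is nonconstant, and $\vartheta=b_i\circ x_i$ does not depend on $i$.

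No radial limit of $x$ lies in $\D^r$. Indeed, the normalization map is proper with finite fibres, so the image of that radius would converge in the normalization, and its lift would converge in $\D$. Thus at a.e.\ point of $\T$ some $x_i$ is unimodular. Since $(b_i\circ x_i)^*=b_i^*\circ x_i^*$ a.e.\ \cite{Ryff}, the nonconstant function $\vartheta$ is inner. Put $z(\xi)=(x(\xi),\zeta)$, and note that $F\circ z\not\equiv0$.

\emph{Step 2: freeing a variable lowers the divisor.} For $T\ne\emptyset$, replace the coordinates of $z(\xi)$ indexed by $T$ with $w\in\D^T$. Let $d_T$ be the gcd, over all $w$, of the resulting functions of $\xi$. If $k\in T$, then $d_T$ divides $d_{\{k\}}$, as one sees by letting $w_l\to z_l(\xi)$ for $l\ne k$. We claim that
\begin{equation}\label{strict}
|F\circ z|\le|\vartheta\, d_{\{k\}}|\qquad\text{for every }k\in[n].
\end{equation}
Choose $i$ with $k\in S_i$. It suffices to show that $|C_i\circ x|\le|d_{\{k\}}|$.

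First let $k=j_i$. When $x_i(\xi)$ is replaced by a constant $w$, the factor $b_i(w)$ does not depend on $\xi$. So $|C_i(x_1(\xi),\dots,w,\dots,x_r(\xi))|\le|d_{\{k\}}(\xi)|$ whenever $b_i(w)\neq0$, and by continuity for all $w$. Now put $w=x_i(\xi)$.

Next let $k\ne j_i$. Denote by $b_i^\omega$ and $C_i^\omega$ the functions obtained when $\zeta_k$ is replaced by $\omega\in\T$; the disc $x$ is kept fixed. For a.e.\ $\omega$, the function $d_{\{k\}}$ divides $(b_i^\omega\circ x_i)(C_i^\omega\circ x)$, and it is coprime to the first factor by Lemma \ref{primes}(ii). Therefore $|C_i^\omega\circ x|\le|d_{\{k\}}|$ for a.e.\ $\omega$. A measurable map into a separable metric space takes almost all of its values in its essential range. We may thus assume that $\zeta$ was chosen with $|C_i|$ in the essential range of $\omega\mapsto|C_i^\omega|$, for the topology of locally uniform convergence on $\D^r$. The inequality then passes to $C_i$, and \eqref{strict} is proved.

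\emph{Step 3: the contradiction.} Form the box with opposite vertices $z(\xi)$ and $\zeta'\in\T^n$. Apply Lemma \ref{generic} for each $T\ne\emptyset$. For a.e.\ $\zeta'$, we obtain a Borel set carrying $\dv\vartheta$ on which
$$\dv F(z(\cdot)^T)=\dv d_T\le\dv(F\circ z)-\dv\vartheta\qquad\text{for all }T\neq\emptyset;$$
the inequality is \eqref{strict}. On the other hand, \eqref{recip} expresses $1/(F\circ z)$ as a signed sum of the functions $1/F(z(\cdot)^T)$, $T\ne\emptyset$. So $\dv(F\circ z)$ is at most the supremum of the measures $\dv F(z(\cdot)^T)$. This forces $\dv\vartheta=0$, a contradiction.
\end{proof}

\section{Compactness and the main estimate}\label{compact}

The next lemma gives a gain when $F$ is nearly independent of one variable on a set of positive measure.

\begin{lemma}\label{gain}
Let $1<p\le2$ and $\varepsilon>0$. There are $c,C>0$ such that, if $F$ is inner, $0<\eta<1$, and the set $E=\{\omega\in\T^{n-1}:1-|F(0,\omega)|\le\eta\}$ has measure at least $\varepsilon$, then
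$$M_F(0)\le C\eta^c\|DF\|_{L^p(\T^n)}.$$
\end{lemma}
\begin{proof}
Assume $DF\ne0$. For $\omega,\omega'\in\T^{n-1}$, define functions of one variable by
$$g=\sum_T(-1)^{|T|}F(\cdot,\omega^T),\qquad\Theta=\prod_TF(\cdot,\omega^T),$$
where $T$ runs over the subsets of $\{2,\dots,n\}$. Since $\Theta\bar g\in H^\infty$, we have $\int(g-g(0))\bar\xi\,\overline\Theta\,dm=0$. Hence
$$g'(0)=\int_\T(g-g(0))\,\bar\xi\,\big(1-\Theta(0)\overline\Theta\big)\,dm(\xi).$$
The last factor is bounded by $2$, and its squared $L^2$ norm is $1-|\Theta(0)|^2$. Put
$$b(\omega,\omega')=\frac{g'(0)}{\|DF\|_p},\qquad Y(\omega,\omega')=\frac{\|g-g(0)\|_p}{\|DF\|_p}.$$
Then $|b|\le Y$, and $\int Y^p\,dm\lesssim1$ because $\Delta F=\Delta DF$. If all the vertices $\omega^T$ lie in $E$, then $1-|\Theta(0)|\lesssim\eta$, and H\"older's inequality gives $|b|\lesssim\eta^{1-1/p}Y$. By \eqref{box}, this happens on a set of measure at least $\varepsilon^{2^{n-1}}$. Therefore
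$$\int\log^+|b|\,dm\le C,\qquad\int\log^-|b|\,dm\ge c\log(1/\eta)-C .$$
Now $b\in H^\infty(\D^{2n-2})$, and its coefficient of $\omega_2\cdots\omega_n$ is $\pa F(0)/\|DF\|_p$. Apply \eqref{jensen}.
\end{proof}

For $0<\theta<1$, consider the M\"obius invariant operator
$$\K f(z)=\int_{\D^n}f(w)\prod_j\Big(\frac{(1-|z_j|^2)(1-|w_j|^2)}{|1-\bar z_jw_j|^2}\Big)^\theta d\lambda(w).$$

\begin{proposition}\label{key}
Let $1<p\le2$, $0<\theta<1$ and $A>0$. There is $\delta>0$ such that, if $F$ is inner and $\K[\bM_F^p](z)<A\,\bM_F(z)^p$, then $M_F>\delta$ at some point of $\tau_z(\frac12\D^n)$.
\end{proposition}
\begin{proof}
By invariance, take $z=0$. Suppose that inner functions $F_i$ satisfy the hypothesis and that $M_{F_i}\to0$ uniformly on $\frac12\D^n$. Put $t_i=\bM_{F_i}(0)\in(0,N]$. We pass to subsequences without comment. Then $F_i\to F$ locally uniformly, and $\pa F\equiv0$. We will show that $F$ is inner and depends on every variable, contrary to Theorem \ref{Q}.

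\emph{Step 1: strong convergence of the mixed parts.} We have
$$DG(\zeta)=\zeta_1\cdots\zeta_n\int_{[0,1]^n}\pa G(r_1\zeta_1,\dots,r_n\zeta_n)\,dr .$$
Apply Minkowski's inequality, and then H\"older's inequality with the weight $\prod_j(1-r_j)^{p+\theta-2}$. The dual weight is integrable because $\theta<1$. This gives
$$\|DG\|_p\lesssim\K[M_G^p](0)^{1/p},\qquad\|DG-(DG)(\rho\,\cdot)\|_p\le\epsilon(\rho)\,\K[M_G^p](0)^{1/p},$$
where $\epsilon(\rho)\to0$ as $\rho\to1$. Consequently, for $1\le\ell\le N$,
\begin{equation}\label{strong}
\|D(F_i^\ell)\|_p\lesssim t_i,\qquad \Delta(F_i^\ell)\to\Delta(F^\ell)\ \text{ in }L^p(\T^{2n}).
\end{equation}

\emph{Step 2: $F$ depends on every variable.} Suppose that $t_i\to0$. The polynomial $Q(\xi)=\prod_{T\ne\emptyset}(\xi-F_i(\zeta^T))$ has bounded coefficients and degree less than $N$. By \eqref{strong},
$$\prod_{T\ne\emptyset}\big(F_i(\zeta)-F_i(\zeta^T)\big)=\sum_T(-1)^{|T|}Q(F_i(\zeta^T))\to0\quad\text{in }L^p(\T^{2n}).$$
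So there are $T\ne\emptyset$ and $\eta_i\to0$ such that $|F_i(\zeta)-F_i(\zeta^T)|\le\eta_i^2$ on a set of measure at least $2^{-n}$. We may assume that $1\in T$.

Write $\zeta^T=(\zeta_1',\omega)$, and fix all the variables except $\zeta_1'$. Then $F_i(\zeta^T)$ is distributed according to harmonic measure at $F_i(0,\omega)$. If $1-|F_i(0,\omega)|>\eta_i$, it lies within $\eta_i^2$ of $F_i(\zeta)$ with probability $O(\eta_i)$. Hence, for large $i$, we have $1-|F_i(0,\omega)|\le\eta_i$ on a set of measure at least $2^{-n-1}$. Applying Lemma \ref{gain} to each $F_i^\ell$ and using \eqref{strong}, we get $t_i\lesssim\eta_i^ct_i$, which is impossible. Thus $\bM_F(0)=\lim t_i>0$, and $F$ depends on every variable.

\emph{Step 3: $F$ is inner.} By Step 2, the holomorphic functions $F(z^T)$ on $\D^{2n}$ are pairwise distinct. So their boundary values are pairwise distinct a.e. Fix such a point $(\zeta,\zeta')$ at which the convergence in \eqref{strong} also holds pointwise, and let $F_i(\zeta^T)\to a_T\in\T$ along a subsequence. The signed measure
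$$\sum_T(-1)^{|T|}\big(\delta_{F(\zeta^T)}-\delta_{a_T}\big)$$
has at most $N$ atoms, and its moments of orders $0,\dots,N$ vanish. So it is zero, and $F(\zeta)$ is one of the $a_T$. Hence $|F|=1$ a.e.
\end{proof}

\begin{theorem}\label{main}
Let $0<a\le1$, $\va\in(0,\infty)^n$ and $q>\max(1,\alpha_1,\dots,\alpha_n)$. There are $\delta,C>0$, depending only on $n,a,q,\va$, such that every inner function $F\in\W_a$ satisfies
$$\int_{\D^n}\bM_F^q\,d\mu_\va\le C\,\mu_\va\{M_F\ge\delta\}.$$
\end{theorem}
\begin{proof}
Let $\beta=\min(a/(3n),\alpha_1,\dots,\alpha_n)$. All powers of $F$ lie in $\Dir_{a/n}$, so $\bM_F\in L^2(\mu_{a/n})$. The measure $\mu_{2\beta-a/n}$ is finite, so the Cauchy--Schwarz inequality gives $\bM_F\in L^1(\mu_\beta)$. Since $\bM_F$ is bounded,
\begin{equation}\label{apriori}
\int\bM_F^q\,d\mu_\beta<\infty .
\end{equation}
Choose $p\in(1,2]$ such that $r=q/p>\max(1,\alpha_1,\dots,\alpha_n)$. Then choose $\theta<1$ such that $1-\theta<\beta/r\le\alpha_j/r<\theta$ for all $j$. With $s_j=1-|z_j|^2$ and $R\ge1$, put
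$$d\mu^R=\prod_js_j\min\big(s_j^{-\alpha_j},Rs_j^{-\beta}\big)\,d\lambda .$$

We claim that $\K$ is bounded on $L^r(\mu^R)$, with a bound $A$ independent of $R$. It suffices to treat $n=1$. The Forelli--Rudin estimate \cite[Theorem 1.7]{HKZ} gives $\K[s^t]\lesssim s^t$ for $1-\theta<t<\theta$. For $\gamma\in\{\alpha_1,\beta\}$, use it with $t=\gamma/r$ and with $t=1-\gamma/r$. By H\"older's inequality and the symmetry of the kernel,
$$\int(\K f)^rs^{1-\gamma}d\lambda\lesssim\int\K\big[f^rs^{-\gamma(r-1)/r}\big]\,s^{1-\gamma/r}d\lambda\lesssim\int f^rs^{1-\gamma}d\lambda .$$
The weight $v=\min(s^{-\alpha_1},Rs^{-\beta})$ satisfies
$$\frac{v(z)}{v(w)}\le\Big(\frac{s(w)}{s(z)}\Big)^{\alpha_1}+\Big(\frac{s(w)}{s(z)}\Big)^\beta .$$
So the kernel of $v^{1/r}\K v^{-1/r}$ is dominated by the sum of the corresponding kernels for the two power weights. This proves the claim.

Let $\mathcal G=\{\K[\bM_F^p]<2A\,\bM_F^p\}$. Then
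$$\int_{\D^n\setminus\mathcal G}\bM_F^q\,d\mu^R\le(2A)^{-r}\int\K[\bM_F^p]^r\,d\mu^R\le\frac12\int\bM_F^q\,d\mu^R,$$
and the right side is finite by \eqref{apriori}. Hence $\int\bM_F^q\,d\mu^R\le2N^q\mu_\va(\mathcal G)$. Let $R\to\infty$.

Finally, by Proposition \ref{key} and the Lipschitz continuity of $M_F$, there is $\delta>0$ such that $\lambda(B(z)\cap\{M_F\ge\delta\})\gtrsim1$ for all $z\in\mathcal G$. By \eqref{avg}, $\mu_\va(\mathcal G)\lesssim\mu_\va\{M_F\ge\delta\}$.
\end{proof}

Take $q=2$ in Theorem \ref{main}, and combine it with Lemma \ref{easy} and Chebyshev's inequality. For $\va\in(0,2)^n$ and inner $F\in\W_a$ we obtain
\begin{equation}\label{three}
\int M_F^2\,d\mu_\va\asymp\mu_\va\{M_F\ge\delta\}\asymp\int P_F^2\,d\mu_\va ,
\end{equation}
where $\delta$ and the constants depend only on $n$, $a$ and $\va$.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
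Let $a=\min_j\alpha_j/(2e_n)$. By \eqref{three}, it suffices to show that $\Phi\in\W_a$ whenever one of the two sides is finite. This is clear for the left side. If the right side is finite, then $\int M_\Phi^{2e_n}d\mu_\va<\infty$ by Lemma \ref{easy}. H\"older's inequality with respect to $\mu_0$ gives $\int M_\Phi^2\,d\mu_a<\infty$. Thus $\varphi\in\Dir_a$ and $\Phi\in\W_a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
After doubling variables, we may assume that $\va\in(0,2)^n$. Comparing Taylor coefficients gives
$$\|f\|_\va^2\asymp\sum_{S\subset[n]}\int_{\T^{S^c}}\int_{\D^S}|\partial^Sf|^2\,dA_{\va_S}\,dm .$$
With $a=\min(1,\alpha_1,\dots,\alpha_n)$, almost every slice $F$ of $\varphi$ in the variables $S$ lies in $\W_a$. So does $b\circ F$, since $b$ is Lipschitz. As $P_{b\circ F}\lesssim P_F$, the result follows from \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
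Doubling the variables and halving the exponents changes neither side. So we may assume that all exponents are less than $2$, while keeping $\alpha>1/2$ in the first assertion. Put $\Phi=z_1\cdots z_n\varphi$ and $\psi_j=|\partial_j\Phi|=1+|\partial_j\varphi|$ on $\T^n$.

\emph{The upper bound.} Assume that $\prod_j\psi_j^{\alpha_j}$ is integrable. Julia's lemma, applied to the slices, gives
\begin{equation}\label{julia}
1-|\Phi(\zeta_1,\dots,z_j,\dots,\zeta_n)|\le2\psi_j(\zeta)\frac{|\zeta_j-z_j|^2}{1-|z_j|^2}.
\end{equation}
Let $2a=\min(1,\alpha_1,\dots,\alpha_n)$. Taking $z_j=r\zeta_j$ and integrating, we get
$$\sum_k|\hat\Phi(k)|^2(1-r^{2k_j})\lesssim(1-r)^{2a}\int\psi_j^{2a}\,dm$$
for each $j$. So $\Phi\in\W_a$, and \eqref{three} gives $\|\varphi\|_\va^2\lesssim\mu_\va\{M_\Phi\ge\delta\}$.

Suppose that $M_\Phi(z)\ge\delta$, and put $G=\Phi\circ\tau_z$. Let $b$ be the restriction of $\partial_jG$ to the hyperplane $w_j=0$. Then $|b|\le1-|G|^2$ on that hyperplane, and $\int\log^-|b|\,dm\lesssim1$ by \eqref{jensen}. Hence, given $\varepsilon>0$, there is $c>0$ such that
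$$1-|\Phi(\zeta_1,\dots,z_j,\dots,\zeta_n)|\ge c\quad\text{for all }j,$$
except for a set of $\zeta$ whose Poisson measure at $z$ is at most $\varepsilon$. The rectangle $R_z=\{\zeta:|\zeta_j-z_j|\le2(1-|z_j|)\text{ for all }j\}$ has Poisson measure bounded below. Fix $\varepsilon$ small enough. By \eqref{julia}, there is a subset of $R_z$ of Lebesgue measure $\gtrsim\prod_j(1-|z_j|)$ on which $1-|z_j|\gtrsim1/\psi_j$ for all $j$. By Fubini's theorem,
$$\mu_\va\{M_\Phi\ge\delta\}\lesssim\int_{\T^n}\prod_j\Big(\int_{c/\psi_j}^\infty s^{-1-\alpha_j}ds\Big)dm\lesssim\int_{\T^n}\prod_j\psi_j^{\alpha_j}\,dm .$$

\emph{The lower bound.} Let $1/2<\alpha<2$ and $\varphi\in\Dir_\alpha$. Choose $\gamma<\min(1,\alpha)$ close to $\min(1,\alpha)$, and $\theta<1$ close to $1$, so that
\begin{equation}\label{params}
2\theta\gamma>\max(1,\alpha),\qquad(2\theta-1)\gamma>1-\alpha .
\end{equation}
This is where $\alpha>1/2$ is needed. Put $q=\alpha/\gamma>1$. The inner function $\Psi(u,v)=\Phi(u_1v_1,\dots,u_nv_n)$ on $\D^{2n}$ lies in $\W_{1/2}$. The full mixed derivative of $\Psi^\ell$ equals $Q_\ell(uv)$, where
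$$Q_\ell=\pa\big(z_1\cdots z_n\,\pa(\Phi^\ell)\big).$$
Put $X_\ell(z)=|Q_\ell(z)|\prod_j(1-|z_j|)^2$. If $u_j^2=z_j$ for all $j$, then $X_\ell(z)=M_{\Psi^\ell}(u,u)$. Apply Theorem \ref{main} to $\Psi\circ\tau_{(u,u)}$, in $2n$ variables and with all exponents equal to $1-\theta$. By the sub-mean value property,
\begin{equation}\label{pointwise}
X_\ell(z)^q\lesssim\K\big[\mathbf 1_{\{M_\Psi\ge\delta\}}\big](u,u),\qquad 1\le\ell\le n .
\end{equation}

Suppose that $M_\Psi(\xi,\eta)\ge\delta$, and put $w=\xi\eta$ coordinatewise. Both $1-|\xi_j|$ and $1-|\eta_j|$ are at most $1-|w_j|$, and $X_1\lesssim1$ by Cauchy's estimates. It follows that
\begin{equation}\label{sizes}
X_1(w)\ge4^{-n}\delta,\qquad1-|\xi_j|\asymp1-|\eta_j|\asymp1-|w_j| .
\end{equation}
Decompose $\D$ into dyadic Whitney boxes. Let $\mathcal F$ be the family of products $W=W_1\times\dots\times W_n$ of such boxes that meet $\{X_1\ge4^{-n}\delta\}$, and let $L_j$ be the size of $W_j$. The sub-mean value property gives
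\begin{equation}\label{count}
\sum_{W\in\mathcal F}\prod_jL_j^{1-\alpha}\lesssim\int X_1^2\,d\mu_\alpha\asymp\|\varphi\|_\alpha^2 .
\end{equation}

We estimate the contribution of $W$ to \eqref{pointwise} one coordinate at a time, and drop the index $j$. Let $s=1-|z|$, and let $\phi$ be the angle between $z$ and the centre of the box. Consider the pairs $(\xi,\eta)$ that satisfy \eqref{sizes} and have $\xi\eta$ in the box. For fixed $\xi$, the point $\eta$ ranges over a set of bounded $\lambda$-measure. With all angles measured on the circle, the contribution is at most a constant times
$$\frac{(sL)^{2\theta}}{L}\int\frac{dt}{(s+L+|t|)^{2\theta}(s+L+|t-\phi|)^{2\theta}}\lesssim\frac{s^{2\theta}L^{2\theta-1}(s+L)^{1-2\theta}}{(s+L+|\phi|)^{2\theta}}=:\kappa .$$
By \eqref{params},
$$\int_\D\kappa^\gamma\,d\mu_\alpha\lesssim L^{(2\theta-1)\gamma}\int_0^\infty s^{2\theta\gamma-1-\alpha}(s+L)^{1+\gamma-4\theta\gamma}\,ds\lesssim L^{1-\alpha}.$$
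Now raise \eqref{pointwise} to the power $\gamma<1$, use the subadditivity of $t\mapsto t^\gamma$, and integrate. By \eqref{count},
$$\int_{\D^n}|Q_\ell|^\alpha\prod_j(1-|z_j|)^{\alpha-1}dA(z_j)\asymp\int X_\ell^\alpha\,d\mu_\alpha\lesssim\|\varphi\|_\alpha^2 .$$

For $0<\alpha\le2$ and $f(0)=0$, the Littlewood--Paley inequality states that $\|f\|_{H^\alpha}^\alpha\lesssim\int_\D|f'|^\alpha(1-|z|)^{\alpha-1}dA$; see \cite{Flett}. Applying it in each variable gives $\|\pa(\Phi^\ell)\|_{H^\alpha}^\alpha\lesssim\|\varphi\|_\alpha^2$. By \eqref{identity},
$$\|\partial_1\Phi\cdots\partial_n\Phi\|_{H^\alpha(\D^n)}^\alpha\lesssim\|\varphi\|_\alpha^2 .$$
It remains to identify the boundary values. The case $n=1$ of this inequality, applied to the slices and integrated, shows that each $\partial_j\Phi$ lies in $H^\alpha(\D^n)$. Its boundary values can therefore be computed along the slices in the variable $z_j$. By the Julia--Carath\'eodory theorem, their modulus is $\psi_j$.
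\end{proof}

\begin{remark}
The restriction $\alpha>1/2$ is necessary already for $n=1$. Let $\alpha\le1/2$ and $\varphi=(z^k-\rho)/(1-\rho z^k)$, where $\rho\to1$ and $k^\alpha(1-\rho)^{1-\alpha}\asymp1$. Then $\|\varphi\|_\alpha$ stays bounded, while $\int|\varphi'|^\alpha\,dm\to\infty$. We have not proved the lower bound of Theorem \ref{B} for general unequal exponents $\alpha_j>1/2$. For these, the criterion is Theorem \ref{A}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\partial^Sh\not\equiv0$ and $\sum_{j\in S}\alpha_j\ge1/2$. Pass to a generic slice in the variables $S$ and decrease the exponents. We may then assume that $S=[n]$ and $\sum_j\alpha_j=1/2$. We have $\re h>0$ in $\D^n$, and the boundary values of $h$ are purely imaginary. Let $h_T$ be $h$ with the variables in $T$ set equal to $0$, so that $Dh=\sum_T(-1)^{|T|}h_T\not\equiv0$.

We use two classical facts about a Cauchy integral $f$ of a measure $\sigma$ on $\T$; see \cite{CMR}. Kolmogorov's inequality states that $y\,m\{|f|>y\}\lesssim\|\sigma\|$. The Hru\v{s}\v{c}\"ev--Vinogradov theorem states that $\pi y\,m\{|f|>y\}$ tends to the norm of the singular part of $\sigma$ as $y\to\infty$.

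\emph{Step 1: large values of $h$.} We claim that there are $K\ge1$ and $c>0$ such that, for all large $y$, the set
$$\Omega_y=\{\zeta\in\T^n:|h|>y,\ |h_T|\le K\text{ for all }T\ne\emptyset\}$$
has measure at least $c/y$.

First we show that $\liminf y\,m\{|Dh|>y\}>0$. Each function $\xi\mapsto Dh(\xi\zeta)$ is the Herglotz integral of a real measure. If the limit inferior were zero, then by Fatou's lemma and the Hru\v{s}\v{c}\"ev--Vinogradov theorem almost all of these measures would be absolutely continuous. Each Taylor coefficient of $Dh$ would then be twice the corresponding Fourier coefficient of the boundary function
$$\re Dh=\sum_{T\ne\emptyset}(-1)^{|T|}\re h_T .$$
Every term here is integrable and omits a variable. So the coefficients with all $k_j\ge1$ would vanish, and $Dh\equiv0$, a contradiction.

Next fix $T\ne\emptyset$ and write $Dh=\sum_U(-1)^{|U|}(h_U-h_{U\cup T})$. For fixed $\zeta_{T^c}$, the function $h_U$ has nonnegative real part in the variables $z_T$, and its value at $z_T=0$ is $h_{U\cup T}$. Kolmogorov's inequality on the discs $\xi\mapsto\xi\zeta_T$ gives
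$$y\,m\{|Dh|>y,\ |h_T|>K\}\lesssim\int_{\{|h_T|>K\}}\sum_U\re h_{U\cup T}\,dm .$$
The right side tends to $0$ as $K\to\infty$. Since $|h-Dh|\le2^nK$ wherever $|h_T|\le K$ for all $T\neq\emptyset$, the claim follows.

\emph{Step 2: separated boxes.} Let $s$ be small, $r=1-s$ and $y=s^{-1/2}$. Choose $\zeta$ uniformly in $\T^n$, and then choose $\zeta'$ according to the Poisson measure at $r\zeta$. Fix $\zeta\in\Omega_y$ and $T\ne\emptyset$. The law of $h(\zeta^T)$ is harmonic measure for the right half-plane at the point $v=h(r\zeta_T,\zeta_{T^c})$. By the Schwarz--Pick lemma,
$$|v-h_T(\zeta)|^2\le4K\re v/s .$$
If $|v-h(\zeta)|\le1$, then $|v-h_T(\zeta)|\ge y/2$, and so $\re v\ge1/(16K)$. Since $h(\zeta)$ is imaginary, in every case $|v-h(\zeta)|\ge1/(16K)$. Hence there is $\varepsilon>0$, independent of $s$ and $\zeta$, such that with probability at least $1/2$
\begin{equation}\label{sep}
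|h(\zeta)-h(\zeta^T)|\ge\varepsilon\quad\text{for all }T\ne\emptyset .
\end{equation}

Assume \eqref{sep}, and let $f(t)=\Delta(\varphi^t)(\zeta,\zeta')=\sum_T(-1)^{|T|}e^{-th(\zeta^T)}$. For each $T\ne\emptyset$, choose $t_T\in[0,2^{-n}]$ with $|e^{-t_Th(\zeta)}-e^{-t_Th(\zeta^T)}|\gtrsim1$. Apply to $f$ all the operators
$$f(t)\mapsto f(t+t_T)-e^{-t_Th(\zeta^T)}f(t).$$
They annihilate every term except the one with $T=\emptyset$, and they leave a function of constant modulus $\gtrsim1$. Therefore $\int_0^1|f(t)|^2dt\gtrsim1$.

\emph{Step 3: the contradiction.} Expanding in Taylor series and using Steps 1 and 2, we get
$$2^n\int_0^1\sum_k|\widehat{\varphi^t}(k)|^2\prod_j(1-r^{k_j})\,dt=\mathbb E\int_0^1|f(t)|^2dt\gtrsim\sqrt s$$
for all small $s$. Since $\sum_j2\alpha_j=1$, we have $\prod_j(1-r^{k_j})\le\min(1,s\prod_jk_j^{2\alpha_j})$. Integrating against $s^{-3/2}ds$, we conclude that $\int_0^1\|\varphi^t\|_\va^2\,dt=\infty$.

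On the other hand, $\Dir_{-\va}$ is a weighted Bergman space, on which bounded holomorphic functions are multipliers. So for every polynomial $g$ and $0\le t\le1$,
$$|\langle\varphi^t,g\rangle_{H^2}|=|\langle\varphi,\varphi^{1-t}g\rangle_{H^2}|\lesssim\|\varphi\|_\va\|g\|_{-\va}.$$
This is the standard division property, used in one variable in \cite{BS}. It gives $\|\varphi^t\|_\va\lesssim\|\varphi\|_\va<\infty$ uniformly in $t$, a contradiction.
\end{proof}

\end{document}
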